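# A short proof of gradient continuity for the subcritical parabolic (1,p)-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsubouchi proved that weak solutions of $\partial_tu=\Delta_1u+\Delta_pu$, with $1<p\le\frac{2n}{n+2}$, have a continuous spatial gradient if $u\in L^s_{\rm loc}$ for some $s>n(2-p)/p$. We give a short, self-contained proof of this theorem, including its anisotropic form, under weaker hypotheses on the energy. The proof works with difference quotients of the solution itself. It needs no regularized equation, comparison principle, $L^\infty$ bound for $u$, or Campanato estimate.

## 1. Introduction

### 1.1. The theorem

Let $n\ge2$ and $1<p\le2$. Let $E:\mathbb R^n\to\mathbb R$ be convex and of class $C^2$ away from the origin. Assume that, for some $\lambda,\Lambda>0$,

$$|\nabla E(z)|\le\Lambda(1+|z|)^{p-1},\qquad D^2E(z)\ge\lambda(1+|z|)^{p-2}I\qquad(z\ne0).\tag{1}$$

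A *solution* in an open set $U\subset\mathbb R^n\times\mathbb R$ is a function $u\in L^1_{\rm loc}(U)$, with spatial gradient $\nabla u\in L^p_{\rm loc}(U)$, for which there is a measurable field $A$ such that

$$A\in\partial E(\nabla u)\ \text{ a.e.},\qquad \partial_tu=\operatorname{div}A\ \text{ in distributions}.\tag{2}$$

Here $\partial E$ is the subdifferential.

**Theorem.** *Let $u$ be a solution in $U$. If $p\le\frac{2n}{n+2}$, assume that $u\in L^s_{\rm loc}(U)$ for some $s>n(2-p)/p$. Then $\nabla u$ has a continuous representative in $U$.*

This contains the main theorem of Tsubouchi [T2]. There $n\ge3$, $1<p\le\frac{2n}{n+2}$ and $E=E_1+E_p$, where both summands are convex and $C^2$ away from $0$. The function $E_1$ is positively one-homogeneous, and $E_p\in C^1(\mathbb R^n)$ satisfies, among other conditions,
$$|\nabla E_p(z)|\le\Lambda_0|z|^{p-1},\qquad D^2E_p(z)\ge\lambda_0|z|^{p-2}I.$$
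Since $\nabla E_1$ is bounded and $D^2E_1\ge0$, condition (1) holds. A weak solution in the sense of [T2] satisfies (2) with $A=Z+\nabla E_p(\nabla u)$, where $Z\in\partial E_1(\nabla u)$. The model case is $E(z)=|z|+|z|^p/p$.

### 1.2. Previous work

For the parabolic $p$-Laplacian, Hölder continuity of the gradient is due to DiBenedetto and Friedman [DF] when $p>\frac{2n}{n+2}$, and to Choe [Ch] in the remaining range under the $L^s$ condition. For the $(1,p)$-Laplacian, Tsubouchi proved gradient continuity in the supercritical range in [T1] and in the subcritical range in [T2].

To my knowledge, [T2] is the only existing proof of the subcritical theorem for general $E_1+E_p$. It has five steps:

1. Bound $u$ by Moser iteration.
2. Solve regularized Cauchy–Dirichlet problems and prove strong convergence of their gradients.
3. Bound the regularized solutions by a comparison principle.
4. Bound their gradients in every $L^q$, and then in $L^\infty$, using the classical regularity theory for the regularized equation.
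5. Apply the uniform Hölder estimate for truncated gradients, [T1, Theorem 2.8]. This is the principal estimate of that paper. It combines a De Giorgi oscillation lemma with Campanato estimates obtained by comparison with heat flows.

The later paper [T3] follows the same scheme for systems with Uhlenbeck structure and a source term. Strunk [St] treats Lipschitz solutions of related, widely degenerate equations, again by regularization and Hölder estimates for truncated gradients.

### 1.3. What is new

The main contribution is the proof. It removes steps 1–3 and replaces steps 4–5, as follows.

- **One energy inequality for the given solution** (Section 3). It uses only the size and the monotonicity of $A$, so the singularity of $D^2E$ at the origin never appears.
- **A direct passage from $u\in L^s_{\rm loc}$ to $\nabla u\in L^\infty_{\rm loc}$** (Section 4). Integration by parts against a bounded function of $u$ gives $\nabla u\in L^q_{\rm loc}$ for $q<ps/2$. Moser iteration for the gradient can start at any $q\ge p$ with $q>n(2-p)/2$. In the subcritical case these ranges overlap exactly when $s>n(2-p)/p$.
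- **Continuity without excess decay** (Section 5). The same energy inequality shows that a bounded gradient which is close to a constant in $L^2$ is uniformly close to it. The growth lemma for linear equations then finishes the proof.

The statement also improves: it requires no splitting of $E$, no homogeneity, and no upper growth bound on $D^2E$. We do not treat source terms or systems, and we do not reprove the Hölder estimates for truncated gradients.

Several ingredients are classical. Writing the difference quotient of the flux as the derivative of an average is a standard device in elliptic theory; see [Gi, Chapter 8]. Gaining integrability of $\nabla u$ by parts, for bounded $u$, appears in [T2] and [BDGLS]. The bounded function of $u$ that we use is of Boccardo–Gallouët type [BG]. The final alternative is modelled on the degenerate/nondegenerate alternative of [DF]; for versions with directional derivatives, see [CF, KM, St]. The iteration and the linear growth lemma go back to Moser [Mo].

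We prove everything we use, apart from basic facts about Sobolev spaces. The linear growth lemma is proved in Section 6.

## 2. Notation and standard tools

Write $Q_r=B_r\times(-r^2,0)$, $Q_r(X)=X+Q_r$, and
$$\langle\tau\rangle=(1+\tau^2)^{1/2},\qquad\kappa=1+\tfrac1n.$$
Suprema are essential suprema. Unless stated otherwise, constants $c,C>0$ depend only on $n,p,\lambda,\Lambda$. They never depend on the parameters $h,q,r,R$ below.

The rescaling $u\mapsto r^{-1}u(x_0+rx,t_0+r^2t)$ preserves (2), with the same $E$, and preserves the values of the gradient. For local statements we may therefore assume $\overline{Q_1}\subset U$.

For $\frac12\le r<R\le1$, we fix a cutoff $\eta\in C_c^\infty(B_R\times(-R^2,\infty))$ with
$$0\le\eta\le1,\qquad\eta=1\text{ on }Q_r,\qquad|\nabla\eta|^2+|D^2\eta|+|\partial_t\eta|\le C(R-r)^{-2}.$$
Put $S=Q_R\cap\operatorname{supp}\eta$. Integrals and suprema involving $\eta$ are restricted to $t<0$.

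Let $f_1,f_2\ge0$. Hölder's inequality and the embedding $W_0^{1,1}\subset L^{n/(n-1)}$, applied on each time slice, give

$$\iint_{Q_r}f_1^{1/n}f_2\le C\Big(\sup_t\int\eta^2f_1+\iint|\nabla(\eta^2f_2)|\Big)^{\kappa}.\tag{3}$$

**Lemma 1 (chain rule).** *Let $w,\nabla w\in L^p_{\rm loc}$ and $F\in L^{p'}_{\rm loc}$, where $p'=p/(p-1)$. Let $\Psi$ be $C^2$, with $\Psi'$ and $\Psi''$ bounded, on a closed interval (possibly unbounded) containing the values of $w$. If $\partial_tw=\operatorname{div}F$, then*
$$\partial_t\Psi(w)+\Psi''(w)F\cdot\nabla w=\operatorname{div}(\Psi'(w)F)$$
*in distributions. If instead $\partial_tw\ge\operatorname{div}F$ and $\Psi'\le0$, the same holds with $\le$.*

*Proof.* Mollify $w$ and $F$ in space and time. For the mollified functions this is the classical chain rule. Each term passes to the limit, since $w$ and $\nabla w$ are approximated in $L^p_{\rm loc}$, $F$ is approximated in $L^{p'}_{\rm loc}$, and $\Psi',\Psi''$ are bounded and continuous. ∎

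**Lemma 2 (Moser iteration).** *Let $b\in\mathbb R$, $q_0\ge1$ and $q_0>nb$. Suppose that $f\ge0$ satisfies*
$$\iint_{Q_r}f^{\kappa q-b}\le\Big(\frac{Kq^2}{(R-r)^2}\iint_{Q_R}f^q\Big)^\kappa\qquad\text{for all }q\ge q_0,\quad\tfrac12\le r<R\le1.$$
*Then $\|f\|_{L^\infty(Q_{1/2})}^{q_0-nb}\le C(n,b,q_0,K)\iint_{Q_1}f^{q_0}$.*

*Proof.* Put $q_j=nb+\kappa^j(q_0-nb)$, so that $q_{j+1}=\kappa q_j-b$. Put $r_j=\frac12+2^{-j-1}$ and $I_j=\iint_{Q_{r_j}}f^{q_j}$. The hypothesis gives $I_{j+1}\le(M^{j+1}I_j)^\kappa$ for some $M=M(n,b,q_0,K)\ge1$. Hence
$$\|f\|_{L^{q_j}(Q_{1/2})}^{q_j\kappa^{-j}}\le I_j^{\kappa^{-j}}\le M^{\sum_{i\ge0}(i+1)\kappa^{-i}}I_0 .$$
Let $j\to\infty$ and note that $q_j\kappa^{-j}\to q_0-nb$. ∎

## 3. The energy inequality

For all $z,z'\in\mathbb R^n$, $\zeta\in\partial E(z)$ and $\zeta'\in\partial E(z')$, we have

$$|\zeta|\le\Lambda(1+|z|)^{p-1},\qquad(\zeta'-\zeta)\cdot(z'-z)\ge\lambda(1+|z|+|z'|)^{p-2}|z'-z|^2.\tag{4}$$

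The first inequality holds because subgradients are bounded by the local Lipschitz constant. For the second, consider $\phi(\tau)=E(z+\tau(z'-z))$. It is convex, and $C^2$ except at one point at most. Therefore
$$(\zeta'-\zeta)\cdot(z'-z)\ge\phi'(1-)-\phi'(0+)\ge\int_0^1\phi'',$$
and (1) applies. In particular, $A\in L^{p'}_{\rm loc}$.

Fix a unit vector $e$ and a small $h>0$. For a function $f$, write
$$\bar f(x,t)=\frac1h\int_0^hf(x+\tau e,t)\,d\tau,\qquad\text{so that}\qquad\partial_e\bar f=\frac{f(x+he,t)-f(x,t)}h .$$
Define
$$w=\partial_e\bar u=\overline{\partial_eu},\qquad V=\max_{1\le i\le n}\langle\partial_iu\rangle,\qquad W=\max\{V,\ V(\cdot+he,\cdot),\ \bar V\}\ge1 .$$
Then $w,\nabla w\in L^p_{\rm loc}$ and $\partial_tw=\operatorname{div}\partial_e\bar A$. Limits $h\to0$ are taken along a sequence for which $\bar u\to u$ and $w\to\partial_eu$ a.e.

By (4) and Jensen's inequality (recall that $p-1\le1$),

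$$|\bar A|\le CW^{p-1},\qquad\partial_e\bar A\cdot\nabla w\ge c\,W^{p-2}|\nabla w|^2.\tag{5}$$

Apply Lemma 1 with $F=\partial_e\bar A$, and test with $\varphi\in C_c^\infty$. In the term containing $\nabla\varphi$, move $\partial_e$ off $\bar A$ by parts. For every $\Psi$ admissible in Lemma 1, this gives

$$\iint\Big(\Psi''(w)\,\partial_e\bar A\cdot\nabla w\;\varphi-\Psi(w)\,\partial_t\varphi\Big)=\iint\bar A\cdot\partial_e\big(\Psi'(w)\nabla\varphi\big).\tag{6}$$

The only term that contains a difference quotient of $A$ now has a sign when $\Psi$ is convex and $\varphi\ge0$.

**Lemma 3 (energy inequality).** *Let $\overline{Q_1}\subset U$. Let $\Psi\in C^2(\mathbb R)$ be nonnegative and convex, and suppose that it attains its minimum. Then*

$$\sup_t\int\eta^2\Psi(w)+\iint\eta^2\Psi''(w)W^{p-2}|\nabla w|^2\le\frac C{(R-r)^2}\iint_S\Big(\Psi(w)+W^{p-1}|\Psi'(w)|+W^p\Psi''(w)\Big).\tag{7}$$

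*Proof.* First suppose that $\Psi''$ has compact support. In (6), take $\varphi=\eta^2\chi(t)$, where $\chi$ is a smooth nonincreasing approximation of $\mathbf 1_{\{t<\tau\}}$ and $\tau<0$. By (5), for a.e. $\tau$,
$$\begin{aligned}\int_{\{t=\tau\}}\eta^2\Psi(w)&+c\iint_{\{t<\tau\}}\eta^2\Psi''(w)W^{p-2}|\nabla w|^2\\&\le C\iint_{\{t<\tau\}}\Big(\Psi(w)|\partial_t(\eta^2)|+W^{p-1}|\Psi'(w)||D^2(\eta^2)|+W^{p-1}\Psi''(w)|\nabla w|\,\eta|\nabla\eta|\Big).\end{aligned}$$
The second integral on the left is finite, by (5). We absorb the last term on the right using
$$CW^{p-1}|\nabla w|\,\eta|\nabla\eta|\le\tfrac c2\,\eta^2W^{p-2}|\nabla w|^2+C'W^p|\nabla\eta|^2 .$$
This proves (7) in this case.

In general, let $k$ be a minimum point of $\Psi$. Choose $\chi_j\in C_c(\mathbb R)$ with $0\le\chi_j\uparrow1$. Define $\Psi_j$ by $\Psi_j''=\chi_j\Psi''$, $\Psi_j'(k)=0$ and $\Psi_j(k)=\Psi(k)$. Then $\Psi_j$, $|\Psi_j'|$ and $\Psi_j''$ increase to $\Psi$, $|\Psi'|$ and $\Psi''$. Monotone convergence gives (7). ∎

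## 4. The gradient is locally bounded

**Proposition 4.** *Under the hypotheses of the Theorem, $\nabla u\in L^\infty_{\rm loc}(U)$.*

*Proof.* **Step 1: the energy inequality for powers.** Let $\overline{Q_1}\subset U$ and $q\ge p$, and assume $V\in L^q(Q_R)$. Let $e$ be a coordinate vector. Jensen's inequality gives
$$\langle w\rangle\le W\qquad\text{and, for small }h,\qquad\iint_SW^q\le3\iint_{Q_R}V^q .$$
Put $\gamma=q-1+\frac p2$. Let $G$ be either of the functions $\langle\tau\rangle^\gamma$ and $\tau\langle\tau\rangle^{\gamma-1}$. We claim that, for small $h$,

$$\sup_t\int\eta^2\langle w\rangle^q+\iint\big|\nabla\big(\eta^2G(w)\big)\big|\le\frac{Cq^2}{(R-r)^2}\iint_{Q_R}V^q.\tag{8}$$

Take $\Psi(\tau)=\langle\tau\rangle^q$ in (7). Since $\Psi''(\tau)=q\langle\tau\rangle^{q-4}(1+(q-1)\tau^2)$, we have
$$|\Psi'(\tau)|\le q\langle\tau\rangle^{q-1},\qquad(p-1)q\langle\tau\rangle^{q-2}\le\Psi''(\tau)\le q^2\langle\tau\rangle^{q-2}.$$
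Also $\langle w\rangle^{q-2}\le\langle w\rangle^{q-p}\le W^{q-p}$. So the integrand on the right of (7) is at most $3q^2W^q$. This bounds the first term in (8).

Both choices of $G$ satisfy $|G(w)|\le W^q$ and $|G'(w)|\le q\langle w\rangle^{\gamma-1}$. By Cauchy's inequality, and since $q+p-2>0$,
$$\begin{aligned}|G'(w)||\nabla w|&\le q\langle w\rangle^{q-2}W^{p-2}|\nabla w|^2+q\langle w\rangle^{q+p-2}W^{2-p}\\&\le\frac{1}{p-1}\Psi''(w)W^{p-2}|\nabla w|^2+qW^q .\end{aligned}$$
Together with (7), this proves (8). The chain rule is legitimate here: for a.e. $t$, the function $w$, and hence $\eta^2G(w)$, is absolutely continuous on almost every line parallel to a coordinate axis. The bounds just obtained then place $\eta^2G(w)$ in $W_0^{1,1}(B_R)$ for a.e. $t$.

**Step 2: $V\in L^{q_0}_{\rm loc}(U)$ for some $q_0\ge p$ with $q_0>n(2-p)/2$.** If $p>\frac{2n}{n+2}$, take $q_0=p$. Otherwise, the assumption on $s$ allows us to fix $\sigma>1$ such that
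$$q_*:=\frac{ps}{2\sigma}>\frac{n(2-p)}2\ge p .$$
The function $\Theta(\tau)=\int_0^\tau\langle y\rangle^{-\sigma}\,dy$ is bounded, and $\partial_e\Theta(\bar u)=\langle\bar u\rangle^{-\sigma}w$.

Suppose that $V\in L^q_{\rm loc}(U)$ for some $q\ge p$. Take $G(\tau)=\tau\langle\tau\rangle^{\gamma-1}$, $r=\frac12$ and $R=1$. Integrating by parts on almost every line parallel to $e$, we obtain
$$\iint\eta^2\langle\bar u\rangle^{-\sigma}w^2\langle w\rangle^{\gamma-1}=-\iint\Theta(\bar u)\,\partial_e\big(\eta^2G(w)\big).$$
By (8), the right side stays bounded as $h\to0$. Apply Fatou's lemma in each coordinate direction. Since $\gamma+1=q+\frac p2$, we get
$$\langle u\rangle^{-\sigma}V^{q+p/2}\in L^1(Q_{1/2}).$$

Set $\tilde q=\frac s{s+\sigma}\left(q+\frac p2\right)$. Young's inequality gives
$$V^{\tilde q}=\big(\langle u\rangle^{-\sigma}V^{q+p/2}\big)^{\frac s{s+\sigma}}\big(\langle u\rangle^s\big)^{\frac\sigma{s+\sigma}}\le\langle u\rangle^{-\sigma}V^{q+p/2}+\langle u\rangle^s .$$
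After rescaling, this applies near every point of $U$. Thus $V\in L^q_{\rm loc}(U)$ implies $V\in L^{\tilde q}_{\rm loc}(U)$.

The map $q\mapsto\tilde q$ is an increasing affine contraction with fixed point $q_*$. Its iterates starting from $p$ increase to $q_*$, so they exceed $n(2-p)/2$ after finitely many steps.

**Step 3: iteration.** Apply (3) with $f_1=\langle w\rangle^q$ and $f_2=\langle w\rangle^\gamma$, and use (8). Let $h\to0$ by Fatou's lemma and sum over the coordinate directions. With $b=1-\frac p2$ we have $\gamma+\frac qn=\kappa q-b$. Therefore
$$\iint_{Q_r}V^{\kappa q-b}\le\Big(\frac{Cq^2}{(R-r)^2}\iint_{Q_R}V^q\Big)^\kappa\qquad\text{for all }q\ge p,$$
the inequality being trivial if the right side is infinite. By Step 2, $V\in L^{q_0}(Q_1)$ with $q_0>nb$. Lemma 2 gives $V\in L^\infty(Q_{1/2})$. ∎

## 5. A bounded gradient is continuous

By Proposition 4, we may shrink $U$ and assume that $|\nabla u|\le L$ in $U$. In this section constants may also depend on $L$. Thus $|w|\le L$, $1\le W\le C$ and $|A|\le C$.

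**Lemma 5 (from mean closeness to uniform closeness).** *If $\overline{Q_1}\subset U$ and $|z|\le L$, then*
$$\|\nabla u-z\|_{L^\infty(Q_{1/2})}^{n+4}\le C\iint_{Q_1}|\nabla u-z|^2 .$$

*Proof.* Let $e$ be the $i$-th coordinate vector, let $q\ge2$, and put $f=|w-z_i|\le2L$. With $\Psi(\tau)=|\tau-z_i|^{q+2}$, inequality (7) gives
$$\sup_t\int\eta^2f^{q+2}+q^2\iint\eta^2f^q|\nabla w|^2\le\frac{Cq^2}{(R-r)^2}\iint_{Q_R}f^q .$$
Moreover,
$$|\nabla(\eta^2f^{q+1})|\le(q+1)\eta^2f^q\big(|\nabla w|^2+1\big)+4L|\nabla\eta|f^q .$$
So (3), with $f_1=f^{q+2}$ and $f_2=f^{q+1}$, yields
$$\iint_{Q_r}f^{\kappa q+\frac{n+2}n}\le\Big(\frac{Cq^2}{(R-r)^2}\iint_{Q_R}f^q\Big)^\kappa .$$
By dominated convergence, the same holds with $|\partial_iu-z_i|$ in place of $f$. Apply Lemma 2 with $q_0=2$ and $b=-\frac{n+2}n$, and sum over $i$. ∎

The next lemma is the only place where an upper bound for $D^2E$ is used. It is needed only on a compact annulus, where it follows from continuity.

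**Lemma 6 (a subsolution).** *Let $\varepsilon>0$ and $\Psi(\tau)=(\tau-\varepsilon)_+^3$. Put $a=D^2E(\nabla u)$ where $|\nabla u|>\varepsilon$, and $a=I$ elsewhere. Then $\nu I\le a\le\nu^{-1}I$ for some $\nu=\nu(E,L,\varepsilon)>0$. For every unit vector $e$, we have $\nabla\partial_eu\in L^2_{\rm loc}(U)$ and*
$$\partial_t\Psi(\partial_eu)\le\operatorname{div}\big(a\nabla\Psi(\partial_eu)\big).$$

*Proof.* The bounds on $a$ follow from (1) and the continuity of $D^2E$ on $\{\varepsilon\le|z|\le L\}$.

Inequality (7), applied to the function $\tau^2$, bounds $\nabla w$ in $L^2_{\rm loc}$ uniformly in $h$. Hence $\nabla\partial_eu\in L^2_{\rm loc}$. It follows that $\nabla w=\overline{\nabla\partial_eu}\to\nabla\partial_eu$ strongly in $L^2_{\rm loc}$. Also $\bar A\to A$ in $L^2_{\rm loc}$.

Take $\varphi\ge0$ in (6), drop the first term, which is nonnegative, and let $h\to0$:
$$-\iint\Psi(\partial_eu)\,\partial_t\varphi\le\iint A\cdot\partial_e\big(\Psi'(\partial_eu)\nabla\varphi\big).$$
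Since $\Psi'=\Psi''=0$ on $(-\infty,\varepsilon]$, the factor multiplying $A$ vanishes a.e. on $\{|\nabla u|\le\varepsilon\}$. We may therefore replace $A$ by $\mathcal A(\nabla u)$, where $\mathcal A\in C^1(\mathbb R^n;\mathbb R^n)$ is any field equal to $\nabla E$ on $\{|z|>\varepsilon\}$. After integration by parts, the right side becomes
$$-\iint\Psi'(\partial_eu)\,D\mathcal A(\nabla u)\nabla\partial_eu\cdot\nabla\varphi=-\iint a\nabla\Psi(\partial_eu)\cdot\nabla\varphi .$$
This is the asserted inequality. ∎

We also use the following classical fact about linear equations. It is a consequence of the weak Harnack inequality [Mo], and Section 6 gives a direct proof.

**Lemma 7 (linear growth lemma).** *Let $a$ be a measurable symmetric matrix field on $Q_3$ with $\nu I\le a\le\nu^{-1}I$. Suppose that $0\le v\le1$, $\nabla v\in L^2(Q_3)$ and $\partial_tv\ge\operatorname{div}(a\nabla v)$ in $Q_3$. If $\iint_{Q_1}v\ge\delta|Q_1|$ with $\delta\in(0,1)$, then*
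$$v\ge\mu\quad\text{a.e. in }Q_\theta,\qquad\text{where }\theta=\sqrt\delta/4\text{ and }\mu=\mu(n,\nu,\delta)>0.$$

**Lemma 8 (the alternative).** *For each $\varepsilon>0$ there are $\theta\in(0,1)$ and $\beta>0$, depending only on $n,p,E,L,\varepsilon$, with the following property. If $\overline{Q_3}\subset U$, then at least one of the following holds:*

(i) *$\|\nabla u-z\|_{L^\infty(Q_{1/2})}\le2\varepsilon$ for some $z\in\mathbb R^n$;*

(ii) *$\|\nabla u\|_{L^\infty(Q_\theta)}\le\|\nabla u\|_{L^\infty(Q_3)}-\beta$.*

*Proof.* Put $m=\|\nabla u\|_{L^\infty(Q_3)}$ and suppose that (i) fails. Taking $z=0$ shows that $m>2\varepsilon$. For a unit vector $e$, and $\Psi$ as in Lemma 6, let
$$v=1-\frac{\Psi(\partial_eu)}{\Psi(m)} .$$
Then $0\le v\le1$ and $\partial_tv\ge\operatorname{div}(a\nabla v)$ in $Q_3$.

On $[-m,m]$, the convex function $\Psi$ lies below its chord and above its tangent at $m$. Since $\Psi(-m)=0$ and $\Psi'(m)/\Psi(m)=3/(m-\varepsilon)\le3/\varepsilon$, this gives

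$$\frac{m-\partial_eu}{2m}\le v\le\frac3\varepsilon\,(m-\partial_eu).\tag{9}$$

In particular,
$$|\nabla u-me|^2\le2m(m-\partial_eu)\le4L^2v .$$
Since (i) fails for $z=me$, Lemma 5 gives $(2\varepsilon)^{n+4}\le C\iint_{Q_1}v$.

Lemma 7 now gives $v\ge\mu$ a.e. in $Q_\theta$, with $\mu$ and $\theta$ independent of $e$ and $m$. By (9), $\partial_eu\le m-\mu\varepsilon/3$ a.e. in $Q_\theta$. Letting $e$ range over a countable dense set of unit vectors gives (ii) with $\beta=\mu\varepsilon/3$. ∎

**Proof of the Theorem.** Fix $(x_0,t_0)\in U$ and $\varepsilon>0$, and take $\theta,\beta$ from Lemma 8. Choose $r_0>0$ with $\overline{B_{r_0}(x_0)}\times[t_0-r_0^2,t_0+r_0^2]\subset U$. Set
$$r_j=(\theta/3)^jr_0,\qquad J=\lfloor L/\beta\rfloor,\qquad\rho=r_J/6,\qquad X=(x_0,\ t_0+\rho^2/2).$$
Apply Lemma 8 to each of the cylinders $Q_{r_j}(X)$, $0\le j\le J$, rescaled to $Q_3$. If (ii) held for all of them, we would have
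$$\|\nabla u\|_{L^\infty(Q_{r_{J+1}}(X))}\le L-(J+1)\beta<0,$$
which is impossible. So (i) holds for some $j\le J$. Hence $\nabla u$ is a.e. within $2\varepsilon$ of a constant on $Q_\rho(X)$, which is an open neighbourhood of $(x_0,t_0)$.

This holds at every point and for every $\varepsilon>0$. The space-time mollifications of $\nabla u$ are therefore uniformly Cauchy on compact subsets of $U$. Their limit is a continuous representative of $\nabla u$. ∎

## 6. Proof of the linear growth lemma

This section proves Lemma 7 by the classical logarithmic method. Constants depend only on $n,\nu,\delta$.

For $\mu\in(0,1)$, to be chosen, put
$$\ell(\tau)=\log\frac6{\tau+\mu},\qquad N=\ell(0),\qquad g=\ell(v).$$
On $[0,1]$ we have $1\le\ell\le N$, $\ell'<0$ and $\ell''=(\ell')^2$.

**Step 1: $\iint_{Q_{2\theta}}g\le C\sqrt N$.** Lemma 1, with exponent $2$, gives
$$\partial_tg+a\nabla g\cdot\nabla g\le\operatorname{div}(a\nabla g).$$
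For $\xi\in C_c^\infty(B_3)$, Cauchy's inequality then yields, in distributions in $t$,

$$\frac d{dt}\int\xi^2g+\frac\nu2\int\xi^2|\nabla g|^2\le\frac2\nu\int|\nabla\xi|^2.\tag{10}$$

Choosing $\xi=1$ on $B_2$, we get $\int_{-1}^0\int_{B_2}|\nabla g|^2\le CN$.

Let $\mathcal T$ be the set of times $t\in(-1,-\delta/4)$ for which
$$|\{x\in B_1:v(x,t)\ge\delta/4\}|\ge\tfrac\delta4|B_1|.$$
At the other times in that interval, the mean of $v$ over $B_1$ is at most $\delta/2$. Hence $\delta\le|\mathcal T|+\frac\delta2+\frac\delta4$, that is, $|\mathcal T|\ge\delta/4$.

For $t\in\mathcal T$, we have $g\le\log(24/\delta)$ on a fixed fraction of $B_2$. Poincaré's inequality gives $\int_{B_2}g\le C+C\int_{B_2}|\nabla g|$ at almost all such times. By the Cauchy–Schwarz inequality,
$$\int_{\mathcal T}\int_{B_2}g\le C\sqrt N .$$

Now use (10) with $\xi\in C_c^\infty(B_2)$, $0\le\xi\le1$ and $\xi=1$ on $B_1$. It gives
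$$\int_{B_1}g(\cdot,t')\le\int_{B_2}g(\cdot,t)+C\qquad\text{for a.e. }-1<t<t'<0.$$
Average over $t\in\mathcal T$ and integrate over $t'\in(-\delta/4,0)$. Since $(2\theta)^2=\delta/4$, Step 1 follows.

**Step 2: $\sup_{Q_\theta}g\le C\iint_{Q_{2\theta}}g$.** Rescale $Q_{2\theta}$ to $Q_1$. For $q\ge1$, the function $\Psi=\ell^q$ is decreasing, and
$$\Psi''=q\ell^{q-2}(q-1+\ell)(\ell')^2\ge(\Psi')^2/\Psi .$$
By Lemma 1, $f=g^q$ therefore satisfies
$$\partial_tf+f^{-1}a\nabla f\cdot\nabla f\le\operatorname{div}(a\nabla f).$$
Test with $\eta^2\chi(t)$, as in Lemma 3, and use Cauchy's inequality:
$$\sup_t\int\eta^2f+\iint\eta^2f^{-1}|\nabla f|^2\le\frac C{(R-r)^2}\iint_{Q_R}f .$$
Since $|\nabla f|\le f^{-1}|\nabla f|^2+f$, inequality (3) with $f_1=f_2=f$ gives the hypothesis of Lemma 2 for $g$, with $b=0$ and $q_0=1$. This proves Step 2.

**Conclusion.** The two steps give $g\le C\sqrt N$ a.e. in $Q_\theta$, with $C$ independent of $\mu$. Choose $\mu$ so small that $C\sqrt N\le N-\log2$. Then $v+\mu\ge2\mu$, so $v\ge\mu$ a.e. in $Q_\theta$. ∎
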